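\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newcommand{\imp}{\supset}
\newcommand{\X}{\mathsf{X}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\LX}{\mathsf{LX}}
\newcommand{\IMLLX}{\mathsf{IMLL}\mbox{-}\mathsf{X}}
\newcommand{\ICP}{\ensuremath{\mathsf{ICP}}}
\newcommand{\WIS}{\ensuremath{\mathsf{WIS}}}
\newcommand{\arof}[1]{\llbracket #1\rrbracket}
\newcommand{\medge}{\rightsquigarrow}
\newcommand{\conj}{\curlywedge}
\newcommand{\add}{\mathsf{add}}
\newcommand{\St}{\mathcal S}
\newcommand{\impR}{{\imp}^{\mathsf R}}
\newcommand{\impL}{{\imp}^{\mathsf L}}
\newcommand{\andR}{{\land}^{\mathsf R}}
\newcommand{\andL}{{\land}^{\mathsf L}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\,{\scriptstyle #3}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
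\newtheorem{remark}[theorem]{Remark}
\newtheorem{correction}{Correction}

\title{Full Completeness for Constructive Modal Logic\\ by Direct Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acclavio, Catta and Stra\ss burger represent proofs in the constructive modal logics $\CK$ and $\CD$ as combinatorial proofs and as winning innocent strategies, and state that both representations are fully complete. We give a short, self-contained proof by three inductions: one for nets, one for skew fibrations and one for strategies.

With the definitions exactly as printed, the statement is false. We correct them and justify each change by an example. One correction is a uniformity condition on diamonds, without which there are strategies that come from no proof.
\end{abstract}

\section{Introduction}

A semantics of proofs assigns a mathematical object to each derivation. It is \emph{fully complete} if the objects obtained in this way are exactly those satisfying some conditions that do not mention derivations.

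The constructive modal logic $\CK$ extends intuitionistic logic by necessitation and the axioms $\Box(A\imp B)\imp(\Box A\imp\Box B)$ and $\Box(A\imp B)\imp(\Diamond A\imp\Diamond B)$. The logic $\CD$ also has $\Box A\imp\Diamond A$. For these logics, Acclavio, Catta and Stra\ss burger~\cite{ACS} introduced intuitionistic combinatorial proofs (\ICP s) and winning innocent strategies (\WIS s). Their main theorem asserts surjections
\[
\{\text{factorised proofs of }F\}\twoheadrightarrow\{\text{\ICP s of }F\}\twoheadrightarrow\{\text{\WIS s on }\arof F\},
\]
and a third one from sequent derivations to \WIS s.

\medskip\noindent\textbf{Intuitionistic combinatorial proofs.}
A combinatorial proof~\cite{Hug,HHS} consists of a net, which is a linear proof, and a skew fibration, which records weakening and contraction. The constructive modal case is developed in~\cite{ACS,AS}. In~\cite{ACS} a modal net is encoded as a modality-free one, the sequentialisation theorem of~\cite{HHS} is applied, and the modal rules are then recovered from the resulting derivation. We find the last rule directly, by one minimal choice. The argument adapts splitting tensors and boxes~\cite{Gir,BW} to the directed paths of essential nets~\cite{Lam}. For skew fibrations we borrow from Hughes~\cite{Hug,Hug2} the use of maximal cliques and of restrictions to subformulas.

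\medskip\noindent\textbf{Game semantics for constructive modal logic.}
In~\cite{ACS} a net and a skew fibration are rebuilt from the views of a strategy, and each of their correctness conditions has to be verified. We build a derivation instead, as in the definability argument of Hyland and Ong~\cite{HO}; its \ICP{} is then correct automatically. The idea of sequentialising modal strategies directly is due to~\cite{ACS2}. For the $\{\imp,\Box\}$-fragment of $\CK$, strategies are matched with focused proofs and normal $\lambda$-terms in~\cite{ACO}. Our induction removes the outer modality of the conclusion in one step, which is the same for $\Box$ and $\Diamond$ and for both logics. It identifies equal uses of a modal hypothesis, as the $\kappa$-normal forms of~\cite{ACO} do, but involves no rewriting. Reading the open modalities as a stack is familiar from Fitch-style calculi~\cite{Clo}.

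\medskip\noindent\textbf{Outcomes of the paper.}
We prove all three surjections, for both logics and the whole language of~\cite{ACS} (Theorem~\ref{thm:main}). The proof uses no rule permutations, no encoding of modalities, no reconstruction of nets from views, and no earlier result on nets, fibrations or games.

The statement cannot be proved with the literal definitions of~\cite{ACS}: under them some provable formulas have no strategy, and some strategies come from no proof. We make six corrections, each displayed with its reason. Corrections~\ref{c:iso}--\ref{c:occ} restore what we take to be the intended notions. Correction~\ref{c:unif} adds a condition, which is vacuous without $\Diamond$ and holds for the strategy of every \ICP. The corrections refer to the text of~\cite{ACS} only; we make no claim about the definitions in~\cite{ACS2,AS}.

\medskip\noindent\textbf{Organisation of the paper.}
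Sections~\ref{sec:pre} and~\ref{sec:arenas} fix the calculi and the arenas. Sections~\ref{sec:nets} and~\ref{sec:skew} treat nets and skew fibrations, which are combined in Section~\ref{sec:cp}. Section~\ref{sec:games} treats strategies, and Section~\ref{sec:concl} assembles the theorem.

\section{Preliminaries on Constructive Modal Logics}\label{sec:pre}

Fix $\X\in\{\CK,\CD\}$. Formulas are given by
\[
A,B::=a\mid A\imp B\mid A\land B\mid \Box A\mid\Diamond A\mid\Diamond\bot ,
\]
where $\Diamond\bot$ is a placeholder, regarded as a modality with empty scope. The formula $F$ to be proved never contains it. Subformulas are always understood as occurrences. We use the following rules.
\begin{gather*}
\rul{}{a\vdash a}{\mathsf{AX}}\qquad
\rul{\Gamma,A\vdash B}{\Gamma\vdash A\imp B}{\impR}\qquad
\rul{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\imp B\vdash C}{\impL}\qquad
\rul{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\land B}{\andR}
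\\[1ex]
\rul{\Gamma,A,B\vdash C}{\Gamma,A\land B\vdash C}{\andL}\qquad
\rul{\Gamma,A,A\vdash C}{\Gamma,A\vdash C}{\mathsf C}\qquad
\rul{\Gamma\vdash C}{\Gamma,A\vdash C}{\mathsf W}
\\[1ex]
\rul{\Gamma\vdash C}{\Box\Gamma\vdash\Box C}{\mathsf K^\Box}\qquad
\rul{A,\Gamma\vdash C}{\Diamond A,\Box\Gamma\vdash\Diamond C}{\mathsf K^\Diamond}\qquad
\rul{\Gamma\vdash C}{\Diamond\bot,\Box\Gamma\vdash\Diamond C}{\mathsf K^\bot}\qquad
\rul{\Gamma\vdash C}{\Box\Gamma\vdash\Diamond C}{\mathsf D}
\end{gather*}
The systems $\LX$ and $\IMLLX$ both contain $\mathsf{AX}$, the rules for $\imp$ and $\land$, $\mathsf K^\Box$, $\mathsf K^\Diamond$ and, if $\X=\CD$, the rule $\mathsf D$. In addition $\LX$ has $\mathsf C$ and $\mathsf W$, while $\IMLLX$ has $\mathsf K^\bot$ if $\X=\CK$. A formula $F$ is a theorem of $\X$ iff it is derivable in $\LX$~\cite{KMS}; the three surjections do not depend on this fact.

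Every formula has a \emph{parity}, even ($\circ$, the default) or odd ($\bullet$). The antecedent of an implication has the opposite parity to the implication, and all other immediate subformulas keep the parity. In a sequent $\Gamma\vdash C$ the \emph{hypotheses} $\Gamma$ are odd and $C$ is even. Let $\cong$ be the congruence generated by associativity and commutativity of $\land$ and by $(A\land B)\imp C\cong A\imp(B\imp C)$. A \emph{deep derivation} is a sequence of $\cong$-steps and of the following rewritings of subformulas, a contraction and three weakenings:
\[
(A\land A)^\bullet\mapsto A^\bullet\qquad
A^\bullet\mapsto(A\land B)^\bullet\qquad
A^\circ\mapsto(B\imp A)^\circ\qquad
(\Diamond\bot)^\bullet\mapsto(\Diamond B)^\bullet .
\]
A \emph{factorised proof} of $F$ is an $\IMLLX$-derivation of some $H$ followed by a deep derivation from $H$ to $F$.

\begin{correction}\label{c:iso}
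The $\cong$-steps are not listed among the deep rules of~\cite{ACS}. Without them $(a\land b)\imp b$ has no factorised proof.
\end{correction}

\section{Modal Arenas}\label{sec:arenas}

The \emph{vertices} of a formula $A$ are its occurrences of atoms and modalities, each labelled by its symbol. The \emph{depth} of a vertex is the number of antecedents containing it. The \emph{roots} $R(A)$ are the vertices of depth $0$ in $A$, and the \emph{tops} $T(A)$ are the roots in the scope of no modality of $A$.

\begin{definition}
The \emph{modal arena} $\arof A$ is the graph on the vertices of $A$ with
\begin{itemize}
\item an \emph{arrow} $v\to w$ whenever $v\in R(P)$ and $w\in R(Q)$ for a subformula $P\imp Q$;
\item an edge $m\medge w$ whenever $w\in R(P)$ for a modal subformula $mP$.
\end{itemize}
The arena of a sequent $A_1,\dots,A_n\vdash C$ is that of $A_1\imp\dots\imp A_n\imp C$.
\end{definition}

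\begin{correction}
In~\cite{ACS} the arenas of formulas are also described by axioms on graphs. These axioms admit the graph with edges $\Box\medge a$, $b\to a$, $b\to c$. It is not the arena of a formula, because the root sets of subformulas are nested or disjoint, and $\{\Box,a\}$ and $\{a,c\}$ are neither. We use only arenas of formulas.
\end{correction}

The \emph{address} $\add(v)$ lists the modalities above $v$ in the formula tree, outermost first, followed by $v$ itself if $v$ is a modality. The vertex $v$ \emph{opens} the entries that have the same depth as $v$, and \emph{inherits} the others. We write $k(v)$ for the number of inherited entries. Arenas and addresses are invariant under $\cong$, and the following facts are read off the formula tree.
\begin{itemize}
\item[(A1)] All roots of a subformula have the same $\to$-successors.
\item[(A2)] If $v\to w$, then $v$ inherits exactly the modalities above the implication creating this arrow. They form an initial segment of $\add(w)$, and $k(v)\ge k(w)$.
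\item[(A3)] The arena of a formula that is not a conjunction is connected.
\end{itemize}

\section{Modal Arena Nets}\label{sec:nets}

A \emph{linking} on $\Gamma\vdash C$ is a partition of the vertices in which each class has exactly one even vertex and consists of
\begin{itemize}
\item two atoms with the same label, or
\item boxes only, or
\item an even $\Diamond$, one odd $\Diamond$ (for $\CD$: at most one), and any number of odd boxes.
\end{itemize}
Here $\Diamond\bot$ may occur only if it is odd and $\X=\CK$. The \emph{linking graph} has the edges
\begin{itemize}
\item $T(A)\times T(B)$ for each odd subformula $A\imp B$;
\item $T(A)\times\{m\}$ for each even subformula $mA$, and $\{m\}\times T(A)$ for each odd one;
\item a \emph{link} from each odd vertex to the even vertex of its class.
\end{itemize}
A path in this graph is \emph{checked} if it uses no link starting at a modality with non-empty scope. It is \emph{complete} if it ends in $T(C)$. The vertices of $T(C)$ are sinks, and every other vertex has an outgoing checked edge. A \emph{binder} is an even implication occurring in $\Gamma$ or $C$.

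\begin{definition}
A linking is an \emph{$\X$-arena net}, or \emph{net}, if it is
\begin{itemize}
\item[(N1)] \emph{acyclic}: there is no checked cycle;
\item[(N2)] \emph{functional}: for each binder $P\imp Q$, every complete checked path from $R(P)$ meets $T(Q)$;
\item[(N3)] \emph{functorial}: vertices in one class have addresses of equal length, whose corresponding entries are in one class.
\end{itemize}
\end{definition}

A complete path meets $T(Q)$ iff it meets $R(Q)$, so (N2) is the condition of~\cite{ACS}.

\begin{correction}
In~\cite{ACS} functoriality is stated for $\medge$ instead of scope, which rejects the only linking on $\Box(a\imp a)$. Condition (N3) is the form in which it is applied there.
\end{correction}

\begin{lemma}\label{lem:paths}
In a net, \textup{(N1)} and \textup{(N2)} hold for all paths, checked or not.
\end{lemma}
\begin{proof}
The \emph{interior} of a modal class is the union of the scopes of its members. By (N3) it contains no member of the class, and every edge leaving it ends at the even member $m$. So a link from a non-empty modality $n$ to $m$ can be replaced by a checked path from $n$ through the interior to $m$. This gives (N1).

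For (N2), make these replacements in a complete path from $R(P)$. The new path meets $T(Q)$. Suppose it does so inside the detour replacing a link from $n$ to $m$. Then $P\imp Q$ lies in the interior of that class, so the path starts there and visits $m$ before $n$ as well as after it. This contradicts (N1).
\end{proof}

An $\IMLLX$-derivation defines a linking on its conclusion, with one class for each axiom and each modal rule, formed by the vertices that it introduces.

\begin{lemma}\label{lem:tonet}
The linking of an $\IMLLX$-derivation is a net.
\end{lemma}
\begin{proof}
By induction. The rules $\andL$ and $\impR$ leave the linking graph unchanged, and the new binder of $\impR$ satisfies (N2) because complete paths end in $T(C)$. The rule $\andR$ takes a disjoint union, and $\impL$ also adds edges from the sinks of the left premise into the right premise. A modal rule adds sources and one sink, and prefixes every address with a member of the new class. In each case no cycle arises, and a complete path starting in a premise begins with a complete path of that premise.
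\end{proof}

\begin{lemma}\label{lem:fromnet}
Every net on $\Gamma\vdash C$ is the linking of an $\IMLLX$-derivation of $\Gamma\vdash C$.
\end{lemma}
\begin{proof}
By induction on the size of the sequent, it suffices to find a last rule such that each class either lies in one premise or is the class introduced by the rule. The premises are then nets, because the linking graph of each is an induced subgraph that no path leaves and re-enters. Using $\impR$ and $\andL$, we may assume that $C$ is not an implication and that no hypothesis is a conjunction.

From now on we consider only the \emph{surface}, that is, the vertices in the scope of no modality. Thus a modal formula counts as a single vertex. By (N3) the surface is a union of classes. On it, the only edge out of an odd vertex is its link, and every path extends to a complete one. Each odd vertex is a top of a hypothesis or of the antecedent of a binder. The tops of an even subformula all have the same successors. Finally, by Lemma~\ref{lem:paths} and induction on $Z$,
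\begin{equation}\label{eq:top}
\text{every complete path starting in a subformula $Z$ meets $T(Z)$.}
\end{equation}

A \emph{candidate} is the antecedent of a hypothesis or one of the two conjuncts of $C$. A candidate $A$ is \emph{closed} if, for every binder $P\imp Q$, every path from $T(P)$ to $T(A)$ meets $T(Q)$.

\smallskip\noindent\textit{Case 1: no candidate is closed.}
Conjuncts of $C$ would be closed, so $C$ is a single vertex $c$. Let $v$ be an odd vertex in the class of $c$. The path $vc$ is complete and meets no $T(Q)$, so $v$ is a top of a hypothesis. If this hypothesis were $A\imp B$, every path to $T(A)$ could be completed by $vc$, and $A$ would be closed. So the hypothesis is the single vertex $v$, and no edge enters it. Since every vertex has a path to $c$, the class of $c$ is the whole surface. Hence $\mathsf{AX}$ or a modal rule applies.

\smallskip\noindent\textit{Case 2: some candidate is closed.}
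Let $D(A)$ be the set of vertices having a path, possibly of length $0$, to $T(A)$. Choose a closed candidate $A$ for which $D=D(A)$ is minimal. The set $D$ is a union of classes, and it contains $A$ by~\eqref{eq:top}. We claim that the rest of $D$ is a set $\Delta$ of whole hypotheses. Then $\impL$ or $\andR$ applies with premise $\Delta\vdash A$, and by (N3) it divides no class below the surface either.

Let $Z$ be a formula of the sequent such that $Z\setminus A$ meets $D$. On a path from $Z\setminus A$ to $T(A)$, let $y$ be the last vertex in $Z\setminus A$. Only links leave $Z\setminus A$, so $y$ is odd. If $y\in T(P)$ for a binder $P\imp Q$, then, as $A$ is closed, the path would later meet $T(Q)\subseteq Z\setminus A$. So $Z$ is a hypothesis and $y\in T(Z)$. If $Z$ is a single vertex we are done.

Otherwise $Z=A'\imp B'$. Then $D(A')\subseteq D$, and $y\notin D(A')$ by acyclicity. Hence $A'\neq A$ and $A'$ is not closed: for some binder $P\imp Q$, a path $\rho$ from $T(P)$ to $T(A')$ avoids $T(Q)$. Continuing $\rho$ through $y$ to $T(A)$ shows that $T(Q)$ meets $D$. It follows that $T(Q)\subseteq D$, since either $Q$ lies in $A$ or the tops of $Q$ have a common successor in $D$. Now $\rho$ can be completed through any $y'\in T(Z)$, so $y'$ has a path to $T(Q)$ by functionality. Thus $T(Z)\subseteq D$, and $Z\subseteq D$ by~\eqref{eq:top}.
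\end{proof}

\section{Skew Fibrations}\label{sec:skew}

The two \emph{parts} of $A\land B$ and of $A\imp B$ are $A$ and $B$; those of $mA$ are $\{m\}$ and $A$. A \emph{join} is an even conjunction, an even formula $mA$, or an odd implication. Two vertices are \emph{conjunct}, written $v\conj w$, if they lie in different parts of a join. This relation is invariant under $\cong$. For distinct vertices of an even formula it says, as in~\cite{ACS}, that the deepest vertices reachable by arrows from both have odd depth or do not exist.

\begin{definition}
Let $H$ and $K$ have the same parity. A \emph{skew fibration} $f\colon\arof H\to\arof K$ is a map on vertices that preserves labels, depth, $\to$, $\medge$ and $\conj$, and satisfies:
\begin{itemize}
\item[(M)] if $n\medge f(v)$, then $n=f(m)$ for some $m\medge v$;
\item[(L)] if $f(v)\conj w$, then there is $u\conj v$ such that $f(u)\conj w$ fails.
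\end{itemize}
\end{definition}

\begin{correction}
In~\cite{ACS} condition (M) is imposed only for $n$ in the image of $f$. The inclusion of $\arof{a\imp a}$ into $\arof{\Box a\imp a}$ would then prove $\Box a\imp a$.
\end{correction}

A deep derivation induces a map on vertices, by tracing each vertex through the steps.

\begin{lemma}\label{lem:toskew}
The map $f$ induced by a deep derivation from $H$ to $K$ is a skew fibration. If $H$ is even, then moreover:
\begin{itemize}
\item[\textup{(S1)}] $f$ maps $\add(v)$, entry by entry, onto $\add(f(v))$;
\item[\textup{(S2)}] $f$ restricts to bijections $R(H)\to R(K)$ and, for odd $v$, $\{y\mid y\to v\}\to\{y\mid y\to f(v)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
All the properties except (L) are stable under composition and hold for a single step by inspection. For (S2), note that a step merges or adds only the vertices of odd subformulas, and that arrows leaving an odd subformula end in even vertices.

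A maximal $\conj$-clique is obtained by keeping, recursively, both parts of each join and one part of each other compound formula. So each step, and hence $f$, maps maximal cliques onto maximal cliques. Given $f(v)\conj w$, take a maximal clique containing $v$. It has a member $u$ such that $f(u)\conj w$ fails. Then $u\neq v$, so $u\conj v$.
\end{proof}

\begin{lemma}\label{lem:fromskew}
Every skew fibration $f\colon\arof H\to\arof K$ is induced by a deep derivation from $H$ to $K$.
\end{lemma}
\begin{proof}
Say that a set of vertices of $K$ is \emph{hit} if it meets the image of $f$. We use two observations.

(a) \emph{Condition \textup{(L)} holds for the restriction of $f$ over any subformula of $K$, and if a join is hit then so are both its parts.}
Suppose that (L) holds over a subformula with parts $P$ and $Q$. Let $f(v)\in P$ and $f(v)\conj w$, and let $u$ be given by (L). If the subformula is a join, $f(u)$ lies in the same part as $w$, since it is not conjunct with $w$. If it is not a join, $f(u)\conj f(v)$ puts $f(u)$ in $P$. Both claims follow by descending from $K$.

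(b) \emph{If $f(v)$ lies in a subformula, then a top of that subformula is hit.}
Follow arrows from $v$ until the image is a root of the subformula, and apply (M) if this root is not a top.

We proceed by induction on the total number of vertices of $H$ and $K$.

\smallskip\noindent\textit{Weakening.}
Suppose that $f$ is not surjective. By (b), some subformula $B$ is not hit; take a maximal one. Its parent is hit, so it is not a join by (a), and not of the form $A\imp B$ by (b). Hence it is an odd conjunction, an even $B\imp A$, or an odd $mB$. In the last case the preimages of $m$ have empty scope, so $m$ is a $\Diamond$. Thus $K$ arises by a weakening from a smaller $K'$, and $f$ is a skew fibration into $\arof{K'}$.

\smallskip\noindent\textit{Contraction.}
If $H$ is an odd conjunction, then $f$ restricts to a skew fibration on each conjunct. We derive $K\land K$ by induction, and contract.

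\smallskip\noindent\textit{Otherwise} $f$ is surjective and $H$ is not an odd conjunction. We show that, up to $\cong$, the formulas $H$ and $K$ have the same main symbol and $f$ maps parts to corresponding parts. By (a), the induction hypothesis then applies to the immediate subformulas. Every formula $Z$ has a \emph{curried form} $Z\cong Z_1\imp\dots\imp Z_l\imp Z_0$, with $l\geq0$, in which $Z_0$ is not an implication and the other $Z_i$ are not conjunctions.
\begin{itemize}
\item \emph{$K$ is an atom or a modal formula.}
By (M), all tops of $H$ go to the only top of $K$. No arrow enters that vertex, so $H$ is not an implication. It is not conjunct with itself, so $H$ is not an even conjunction. Hence $H$ has the same main symbol as $K$, and its scope, if any, is mapped onto that of $K$.

\item \emph{$K=A\land B$.}
Write $H$ as a conjunction of non-conjunctions. By (A3), each of these is mapped into $A$ or into $B$.

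\item \emph{$K=A\imp B$ is even.}
Put $H$ in curried form. Then $H_0$ is a single vertex or a join, so it is $\conj$-connected. It contains the roots, so it is mapped into $B$. Every other $H_i$ is connected and has no vertex of depth $0$, so it is mapped into $A$ or into $B$. Collect those mapped into $A$ in one antecedent.

\item \emph{$K$ is an odd implication.}
Every vertex of $K$ has a conjunct, so by (L) every vertex of $H$ has one. Hence $H=H'\imp H''$. The sets $f(H')$ and $f(H'')$ partition $K$, and each vertex of one is conjunct with each vertex of the other. Put $K$ in curried form. A $K_j$ meeting both sets would be a join, and so an even modal formula with $j\ge1$. Its top would then lie in both sets, because the argument for (b) stays at positive depth and so does not pass between $H'$ and $H''$. This is impossible. Since $K_0$ contains the roots, $f(H')$ is the union of some $K_j$ with $j\ge1$. Collect these in one antecedent.\qedhere
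\end{itemize}
\end{proof}

\section{Combinatorial Proofs}\label{sec:cp}

\begin{definition}
An \emph{$\X$-\ICP} of $F$ is a net on a formula $H$ together with a skew fibration $\arof H\to\arof F$, taken up to isomorphism over $\arof F$.
\end{definition}

By Lemmas~\ref{lem:tonet} and~\ref{lem:toskew}, every factorised proof has an $\X$-\ICP. So does every $\LX$-derivation of a sequent $\Gamma\vdash C$, by the following translation in the style of~\cite{HHS}. We construct by induction an $\IMLLX$-derivation of some $\Gamma'\vdash C'$, a deep derivation from $C'$ to $C$, and a deep derivation from each formula of $\Gamma'$ to a hypothesis in $\Gamma$, which it is said to lie \emph{over}.
\begin{itemize}
\item For $\mathsf{AX}$, take the same axiom. For $\mathsf W$, $\mathsf C$ and $\andL$, keep the linear derivation; in the case of $\andL$, extend each deep derivation ending in $A$ or $B$ by a weakening to $A\land B$.
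\item For any other rule, first merge the formulas over each hypothesis into one, by $\andL$ and deep contraction. Then apply the same rule, with the following exceptions when an active hypothesis has nothing over it. For $\impR$, use a deep weakening instead. For $\impL$, keep only the translation of the right premise. In a modal rule, omit such a hypothesis if it is to be boxed. If it is the $A$ of $\mathsf K^\Diamond$, use $\mathsf K^\bot$ with $\Diamond\bot$ over $\Diamond A$ when $\X=\CK$, and use $\mathsf D$ when $\X=\CD$.
\end{itemize}
Reading sequents as formulas, and weakening the hypotheses with nothing over them, we obtain a factorised proof and hence an $\X$-\ICP.

\section{Winning Strategies}\label{sec:games}

A \emph{move} is an atomic vertex or, if $\X=\CK$, a $\Diamond$-vertex.

\begin{definition}
A \emph{view} is a possibly empty sequence $p_0\dots p_n$ of moves in which $p_0$ is a root, $p_i$ has the parity of $i$, and each $p_i$ with $i>0$ \emph{points} to an earlier $p_j$ with $p_i\to p_j$. Even moves point to their predecessor, and odd moves have the label of their predecessor.

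A \emph{\WIS} is a finite prefix-closed set $\St$ of views that contains the empty view $\epsilon$, all one-move extensions of its views of even length, and exactly one such extension of each of its views of odd length.
\end{definition}

If $p_i$ opens $m$, we call $(p_0\dots p_{i-1},m)$ an \emph{occurrence} of $m$; it has the parity of $m$. Position $i$ carries a list of occurrences, one for each entry of $\add(p_i)$. The first $k(p_i)$ are copied from the position pointed to, as (A2) allows, and the others are those opened at $i$. We consider three conditions on a view.
\begin{itemize}
\item[(F1)] The lists at positions $2i$ and $2i+1$ have equal length.
\item[(F2)] In the equivalence relation generated by matching these lists entry by entry, each class has exactly one even occurrence, called the \emph{frame} of its members.
\item[(F3)] The frame of an occurrence of a $\Diamond$ is an occurrence of a $\Diamond$.
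\end{itemize}
Each position then has a list of frames, and these lists behave as a stack. An odd move has the frames of its predecessor. An even move $y$ keeps the first $k(y)$ of them, drops the rest and appends new ones, so a dropped frame never returns. Any move $z$ shares its first $k(z)$ frames with the move it points to.

\begin{definition}
Let $\St$ be a \WIS{} whose views satisfy (F1)--(F3). Let $t\in\St$ end with an odd move $v$ that opens a modality $d$ with frame $(s,m)$. Thus $t=sqv$, where the first move of $q$ opens $m$. The \emph{witness} of $d$ at $t$ is
\[
W(t,d)=\{\,s\,m\,d\,r\mid tr\in\St,\text{ and $r$ is empty or begins with a move }y\to d\,\}.
\]
Here $m$ replaces $q$ and $d$ replaces $v$: they take over the pointers from the first move of $q$ and from $v$, and receive the pointers into $q$ and to $v$, respectively. We call $\St$ an \emph{$\X$-\WIS} if it is also \emph{uniform}:
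\begin{itemize}
\item[(F4)] any two odd occurrences of diamonds in $\St$ with the same frame have the same witness.
\end{itemize}
\end{definition}

The witness records which modal formula is used and how the antecedents guarding it are proved.

\begin{correction}\label{c:occ}
In~\cite{ACS} the moves of a view are distinct, and frames relate vertices rather than occurrences. The first convention gives a winning strategy for the unprovable $(a\imp(a\land a))\imp a$, since the even player runs out of moves. The second leaves the provable formula
\[
(\Diamond c\imp b)\imp\big((\Diamond c\imp b)\land(\Diamond c\imp b)\big)
\]
with no strategy in either logic: the views $b\,b\,c\,c$ of the two conjuncts are forced, and they link the even $\Diamond$ to two different odd diamonds. So the printed second and third surjections do not exist. We allow repetitions and use the pointers of~\cite{HO}. Erasing the pointers afterwards preserves surjectivity.
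\end{correction}

\begin{correction}\label{c:unif}
In place of (F4), the definition in~\cite{ACS} asks only that the odd diamond $d$ be unique. Consider
\[
\big(c\imp\Diamond(a\land b)\big)\imp c_1\imp c_2\imp\Diamond(a\land b),
\]
where $c_1$ and $c_2$ are further copies of $c$. Take the strategy with maximal views $a\,a\,c\,c_1$ and $b\,b\,c\,c_2$ and, for $\CK$, also $\Diamond\,\Diamond\,c\,c_1$. It satisfies all the conditions of~\cite{ACS}, but it obtains one diamond in two different ways. It violates (F4), so by the next lemma it comes from no \ICP.
\end{correction}

In a net, the class of an even move contains exactly one odd move. An \emph{abstract view} is a finite sequence $w_0v_0w_1v_1\dots$ of moves in which $w_0$ is a root, $v_i$ is the odd move in the class of $w_i$, and $w_{i+1}\to v_i$.

\begin{lemma}\label{lem:towis}
Let $f\colon\arof H\to\arof F$ be an $\X$-\ICP. Each abstract view has unique pointers making it a view, and the images of the abstract views under $f$ form an $\X$-\WIS.
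\end{lemma}
\begin{proof}
Read an abstract view backwards and insert the modalities opened by its moves. This gives a complete path of the linking graph, to which Lemma~\ref{lem:paths} applies. By acyclicity there are finitely many abstract views. Moreover, no $w_j$ and $w_l$ with $j<l$ are roots of one subformula, since (A1) would give $w_j\to v_{l-1}$ and hence a cycle. By functionality $v_i\to w_j$ for some $j\le i$, and this $j$ is therefore unique. By (S2) the images form a \WIS{} $\St$, in which each view has a unique lift to an abstract view.

By (S1), occurrences lift too. Then (N3) gives (F1), and shows that equivalent occurrences lift to vertices in one class of the net. The even vertex of that class is opened at most once in a view, since the moves opening it are roots of one subformula. So a class of occurrences has at most one even member. It has at least one, because each odd occurrence is matched with one opened earlier. This proves (F2), and (F3) follows from the shape of the classes.

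For (F4), let $v$ open a diamond $d$ with frame $(s,m)$. The frame determines the lift of $s$ and, by (S2), that of $m$. It therefore determines the lift $\tilde d$ of $d$, which is the only odd $\Diamond$ in the class of the lift of $m$. By (S2), the sequences $r$ in the witness are the images of the alternating sequences, formed as above, that begin with a move $y\to\tilde d$. These depend only on $\tilde d$. The pointers are determined as well: by their uniqueness, a vertex of $dr$ points into $s$ or $dr$ if its lift has an arrow to the lift of an earlier vertex there, and to $m$ otherwise.
\end{proof}

For an $\LX$-derivation $\pi$, let $\sigma(\pi)$ be the $\X$-\WIS{} of its \ICP.

\begin{lemma}\label{lem:local}
Let $sqvr$ be as in the definition of a witness, and let $d$ be the $h$-th entry of $\add(v)$. If a move $z$ of $vr$ points into $q$, then $k(z)<h$ and $z$ points to the first move of $q$.
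\end{lemma}
\begin{proof}
The $h$-th frame is $(s,m)$ at the first move of $q$ and at $v$, hence throughout $q$. We have $k(v)<h$ because $v$ opens $d$. The first move $y\to d$ of $r$ has $k(y)<h$ by (A2), so it drops $(s,m)$. Thus no move of $r$ shares its $h$-th frame with a move of $q$, and $k(z)<h$ in all cases. Every even move $w$ of $q$ after the first keeps the $h$-th frame, so $k(w)\ge h$. By (A2), $z$ cannot point to it.
\end{proof}

\begin{lemma}\label{lem:fromwis}
Every $\X$-\WIS{} $\St$ on a sequent $\Gamma\vdash C$ without $\Diamond\bot$ is $\sigma(\pi)$ for an $\LX$-derivation $\pi$ of $\Gamma\vdash C$.
\end{lemma}
\begin{proof}
We use induction on the maximal length of a view in $\St$, and then on the size of $C$. It suffices to obtain $\sigma(\pi)\subseteq\St$, since no \WIS{} properly contains another.

If $C=A\imp B$, regard $\St$ as a strategy on $\Gamma,A\vdash B$ and apply $\impR$. If $C=A\land B$, divide $\St$ according to the first move into strategies on $\Gamma\vdash A$ and $\Gamma\vdash B$, and apply $\andR$ and contractions. In both cases the abstract views of the derivation are those of its premises.

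So let $C$ be an atom or a modal formula, with top $c$. An \emph{exit} is a non-initial even move that inherits nothing, and a view is \emph{inner} if it has no exit. A \emph{call} is an odd move of an inner view that inherits nothing. By (A2), the first exit in a view follows a call, and a call points to the first move. A call cannot lie in $C$, where it would inherit $c$, so it is a root of a hypothesis. Let $n$ be the top of that hypothesis at or above the call, and let $N$ be the subformula with main symbol $n$. The \emph{arguments} of $n$ are the antecedents of the implications above $n$ in the hypothesis. The exits that can follow the call are the moves among their roots.

Let the inner view $t\in\St$ end with a call. If $C$ is modal, the first frame is $(\epsilon,c)$ throughout $t$. So the call opens $n$ with this frame, and we call $W(t,n)$ the \emph{witness of the call}. If $C$ is an atom, then $t=cn$ and $N=C$ by (F1), and we take $\{tr\mid tr\in\St\}$ as the witness. Let $E$ be the finite set of witnesses of calls. For each $e\in E$ take one copy $N_e$ of the corresponding $N$.

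\smallskip\noindent\textit{Step 1: the arguments.}
Let $t$ end with a call with witness $e$, and let $B$ be an argument. Consider the views $tr\in\St$ in which $r$ is empty or begins with a root of $B$. Any later move of $r$ that points out of $r$ inherits nothing and points to the first move of $t$. This is Lemma~\ref{lem:local} with $h=1$, and is trivial if $C$ is an atom. Such a move is a root of $\Gamma$. Redirect its pointer to the first move of $r$, and regard that first move as played in the conclusion of $\Gamma\vdash B$.

The sequences $r$ then form a \WIS{} $\St_{e,B}$ on $\Gamma\vdash B$, which depends only on $e$ and $B$. No occurrence is copied from $t$ into $r$, so its frames and witnesses are obtained from those of $\St$ by deleting $t$ in the same way. Hence it satisfies (F1)--(F4). Its views are shorter, so $\St_{e,B}=\sigma(\pi_{e,B})$ for some $\pi_{e,B}$.

\smallskip\noindent\textit{Step 2: a derivation of $(N_e)_{e\in E}\vdash C$.}
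If $C$ is an atom, this is an axiom. Otherwise write $C=cC_0$ and $N_e=n_eA_e$. We \emph{place} the moves of an inner view as follows. The first move goes in $C$, and a call with witness $e$ goes in $N_e$. Any other move inherits its outermost modality from the move it points to, and goes in the same formula as that move.

If $c$ or some $n_e$ is played in an inner view, then by (F1) the even move of that pair is a $\Diamond$ with an address of length one. It inherits nothing, so it is the first move and equals $c$. Discard the views beginning with $c$. The remaining inner views, once placed, form a \WIS{} $\St_0$ on $(A_e)_{e\in E}\vdash C_0$, because the even moves available there are precisely the non-exits. Deleting the first entry of every list of occurrences shows that (F1)--(F3) hold.

For (F4), take two odd occurrences of diamonds with the same frame in $\St_0$. In $\St$ they have the same witness $W$, consisting of sequences $smdr$. Their witnesses in $\St_0$ arise from $W$ by discarding the sequences with an exit and placing the moves. So we must check that $W$ determines the placement. The placement of $s$ depends only on $s$, and $m$ goes with the last move of $s$, or in $C$ if $s=\epsilon$. By Lemma~\ref{lem:local}, a pointer to $m$ stands for a pointer to the move opening $m$. It remains to place the calls after $m$. Their witnesses can be read off $W$, which records all their continuations by an exit. This is clear for a call in $r$. If the move opening $d$ is a call, then $d$ is a root of its $N$, so every exit $y$ following it satisfies $y\to d$.

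By induction, $\St_0=\sigma(\pi_0)$ for some $\pi_0$. If $c$ is a $\Box$, then so is every $n_e$, by (F3). If $c$ is a $\Diamond$, then $n_e$ is a $\Diamond$ for at most one $e$, by (F4). For $\CK$ there is such an $e$, given by the answer to the move $c$. So $\mathsf K^\Box$, $\mathsf K^\Diamond$ or, for $\CD$, the rule $\mathsf D$ applies to $\pi_0$.

\smallskip\noindent\textit{Step 3: the derivation $\pi$.}
Starting from Step~2, rebuild around each $N_e$ the hypothesis it came from. Use $\mathsf W$ and $\andL$ for each conjunction, and $\impL$ with left premise $\pi_{e,B}$ for each argument $B$. Contractions and weakenings then give a derivation $\pi$ of $\Gamma\vdash C$.

The net of $\pi$ is made of the class introduced in Step~2, the net of $\pi_0$ if $C$ is modal, and nets of the $\pi_{e,B}$. The roots of the formula over the conclusion $B$ of $\pi_{e,B}$ have arrows to the roots of the formula over $N_e$. Before its first exit, an abstract view of $\pi$ therefore either stays in the new class or is an abstract view of $\pi_0$. In both cases the image of this part is an inner view $t\in\St$. If an exit follows, then $t$ ends with a call placed in some $N_e$, that is, a call with witness $e$. The remainder is an abstract view of some $\pi_{e,B}$, with image $r\in\St_{e,B}$. By Step~1, $tr\in\St$.
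\end{proof}

\begin{remark}
Full uniformity is not needed for provability. Suppose only that the frame of an odd diamond $d$ determines the sequence $smd$ with its pointers. In the proof above, take one formula $N$ for each top $n$ that is called, and use any one of its calls in Step~1. The weaker condition passes to the argument strategies as before, and to $\St_0$ because no copies are made. So we still obtain a derivation of $\Gamma\vdash C$, although its strategy may differ from $\St$.
\end{remark}

\section{Conclusions and Future Work}\label{sec:concl}

\begin{theorem}[Full completeness]\label{thm:main}
Let $\X\in\{\CK,\CD\}$ and let $F$ be a formula without the placeholder $\Diamond\bot$. The translations defined above are surjections
\begin{enumerate}
\item from the factorised proofs of $F$ onto the $\X$-\ICP s of $F$;
\item from the $\X$-\ICP s of $F$ onto the $\X$-\WIS s on $\arof F$;
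\item from the $\LX$-derivations of $F$ onto the $\X$-\WIS s on $\arof F$.
\end{enumerate}
In particular, $F$ is a theorem of $\X$ iff it has an $\X$-\ICP, iff there is an $\X$-\WIS{} on $\arof F$.
\end{theorem}
\begin{proof}
The maps are well defined by Section~\ref{sec:cp} and Lemma~\ref{lem:towis}. Given an \ICP{} $f\colon\arof H\to\arof F$, Lemma~\ref{lem:fromnet} provides a linear derivation of $H$ with the given net, and Lemma~\ref{lem:fromskew} provides a deep derivation inducing $f$. This proves~1. Lemma~\ref{lem:fromwis} with $\Gamma$ empty is~3. The third map factors through the second, which gives~2. Finally, the domain of a surjection is empty iff its codomain is.
\end{proof}

The theorem shows that (F1)--(F4) describe exactly the strategies that come from proofs, so no larger class of \WIS s is fully complete for this translation. We have not considered composition, which is studied in~\cite{ACS2}. A natural next step is a direct proof that uniform strategies compose.

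\end{document}
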